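# A short proof of the Cao–Yu theorem on Sturm Hamiltonians, for every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Yu expressed four spectral characteristics of a Sturm Hamiltonian with eventually periodic frequency through a pressure function, for coupling $\lambda>20$. They proved strict inequalities between them for $\lambda\ge240$. We give a short proof of their whole theorem from classical facts only. It works for every $\lambda>0$.

## 1. Introduction

For irrational $\alpha=[a_1,a_2,\dots]\in(0,1)$ and $\lambda>0$, define on $\ell^2(\mathbb Z)$
$$(H_\theta\psi)_n=\psi_{n+1}+\psi_{n-1}+\lambda\chi_{[1-\alpha,1)}(n\alpha+\theta \bmod 1)\psi_n .$$
Let $\Sigma$ be the spectrum and $\mathcal N$ the density of states measure, with lower and upper local dimensions $\underline d_{\mathcal N},\overline d_{\mathcal N}$. Put
$$\gamma=\inf_\Sigma\underline d_{\mathcal N},\qquad d=\dim_H\mathcal N,\qquad D=\dim_H\Sigma .$$
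Let $\beta^+(p)$ and $\beta^-(p)$ be the upper and lower limits of $\log X_p(T)/(p\log T)$ as $T\to\infty$, where
$$X_p(T)=\frac2T\int_0^\infty e^{-2t/T}\sum_n|n|^p\,|\langle\delta_n,e^{-itH_\theta}\delta_0\rangle|^2\,dt .$$
The transport exponents are $\mathcal T^\pm=\lim_{p\to\infty}\beta^\pm(p)\in[0,1]$. For a finite word $\mathbf a$ of positive integers, $\mathcal{EP}(\mathbf a)$ is the set of $\alpha$ whose expansion ends in $\mathbf{aaa}\cdots$.

**Theorem.** *For every $\mathbf a$ and every $\lambda>0$ there is a real-analytic function $P:\mathbb R\to\mathbb R$ such that the following hold for all $\alpha\in\mathcal{EP}(\mathbf a)$.*

*(i) $\mathcal N$ is exact-dimensional and $d=-P(0)/P'(0)$.*

*(ii) $\gamma=-P(0)/P'(-\infty)$.*

*(iii) $D=\overline{\dim}_B\Sigma$, and $D=-P(0)/P'(s_{\mathbf a})$ for some $0<s_{\mathbf a}<D$.*

*(iv) For every $\theta$, $\ \mathcal T^-=\mathcal T^+=\sup_\Sigma\overline d_{\mathcal N}=-P(0)/P'(+\infty)$.*

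*(v) $\gamma<d<D<\mathcal T^\pm$.*

*(vi) As $\lambda\to\infty$, the products of $\gamma,d,D,\mathcal T^\pm$ with $\log\lambda$ converge to constants $0<\rho_\gamma\le\rho_d\le\rho_D\le\rho_{\mathcal T}$ that depend only on $\mathbf a$.*

*(vii) $\gamma,d,D,\mathcal T^\pm$ do not depend on the choice of $\alpha\in\mathcal{EP}(\mathbf a)$.*

### Previous results

Damanik, Gorodetski and Yessen [DGY] treated the golden mean for all $\lambda>0$. They used hyperbolicity of the trace map, which Cantat [Ca] proved for all periodic frequencies. Girand [Gi] and Mei [Me] obtained partial results for eventually periodic frequencies. Qu [Q1] introduced the pressure approach for eventually constant frequencies and $\lambda>20$.

The best general result I know is that of Cao and Yu [CY]. It is the Theorem for $\lambda>20$, with $P\in C^1$, and with (v) only for $\lambda\ge240$. Their proof imports:

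- the band hierarchy [Ra, LW];
- band-length estimates and bounded covariation [FLW, LQW];
- a bi-Lipschitz coding [Q2];
- mass and tail estimates [CQ];
- the transport bounds of [DGLQ].

It then uses almost additive thermodynamic formalism. For (v) it needs sharpened Chebyshev estimates and a long case-by-case construction of long and short bands.

### What is new

We assume none of the results in that list, and no lemma of [CY]. Three short arguments replace them.

1. In angle coordinates, the trace recursion is one scalar equation, and it is solved by a contraction. This yields the bands and an ordinary Hölder potential (§2–3).
2. The equation is monotone. Reversing the sign of a digit gives (v), with no numerical estimates and no cases (§5).
3. A resolvent identity and linear recurrence give the transport exponents directly from $\mathcal N$ (§6).

To my knowledge, the Theorem for general $\mathbf a$ is also new outside the range of couplings in [CY].

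Some ideas are borrowed. The three types in §3 are Raymond's [Ra], and their subdivision into steps is the ladder of [FLW]. Solving an orbit equation by contraction is the anti-integrable method [AA], and at $\lambda=0$ our equation is the linear code of [PV]. Continuation from $\lambda>4$ is also used by Band, Beckus and Loewy [BBL], who established the band hierarchy for all couplings. Studying transport at complex energies follows [DT]. Lemma 1 plays the role of an invariant cone field; such a field has been announced by Gorodetski, Jang and Kleptsyn (see [Lu]).

### Classical facts used

Let $p_n/q_n$ be the convergents of $\alpha$ and $v_n=(p_n,q_n)$. Thus $v_{-1}=(1,0)$, $v_0=(0,1)$ and $v_{n+1}=a_{n+1}v_n+v_{n-1}$. A general reference for (A)–(C) is [DF].

**(A) Traces.** By Nielsen's theorem, each primitive $v\in\mathbb Z^2$ lifts to a primitive element of the free group on two generators, unique up to conjugacy, and bases lift to bases. Substitute $\begin{pmatrix}1&-\lambda\\0&1\end{pmatrix}$ and $\begin{pmatrix}E&-1\\1&0\end{pmatrix}$ for the generators, and let $t(v)$ be the trace, a polynomial in $E$. Then $t(-v)=t(v)$, $t(v_{-1})=2$ and $t(v_0+jv_{-1})=E-j\lambda$. For every basis $(u,v)$, the Cayley–Hamilton and Fricke identities read
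$$t(u-v)+t(u+v)=t(u)t(v),\qquad \big(t(u-v)-t(u+v)\big)^2=4\lambda^2+(4-t(u)^2)(4-t(v)^2).\tag{1}$$
For $n\ge1$, $t(v_n)$ is the trace of the transfer matrix of $H_0$ over $[1,q_n]$ [BIST].

**(B) Floquet theory and $\mathcal N$.** The polynomial $t(v_n)$ has $q_n$ simple real zeros. They are the eigenvalues of $H_0$ on $[1,q_n]$ with the boundary condition $\psi_{j+q_n}=i\psi_j$. The set $\{|t(v_n)|\le2\}$ consists of $q_n$ *bands*: intervals with disjoint interiors, each mapped bijectively onto $[-2,2]$. The measure $\mathcal N$ has support $\Sigma$, has no atoms, and is the limiting eigenvalue distribution of $H_\theta$ on long intervals.

**(C) Lyapunov exponent.** If $A_n(z,\theta)$ is the $n$-step transfer matrix, then
$$L(z):=\inf_n\frac1n\int\log\|A_n(z,\theta)\|\,d\theta=\int\log|z-E|\,d\mathcal N(E)\ge0 ,$$
and $L=0$ on $\Sigma$ [BIST]. For $\operatorname{Im}z>0$, the solution of $H_\theta\psi=z\psi$ that decays at $+\infty$ satisfies $\int\log|\psi_n/\psi_0|\,d\theta=-nL(z)$.

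**(D) Linear recurrence** [MH]. Since the $a_n$ are bounded, there is an integer $K$ such that each block of length $n$ in the potential of any $H_\theta$ occurs in every window of length $Kn$, for every phase.

**(E) Gibbs measures** [Bo, PP]. Let $\varphi$ be a Hölder function on a mixing subshift of finite type, with Birkhoff sums $S_n\varphi$. The pressure $P(s)=\max_\mu\big(h(\mu)+s\int\varphi\,d\mu\big)$ is convex and real-analytic. The maximizing invariant measure $\mu_s$ is ergodic, and $P'(s)=\int\varphi\,d\mu_s$. It gives the cylinder $[\omega_0\cdots\omega_{n-1}]$ a mass comparable to $\exp(sS_n\varphi(\omega)-nP(s))$. If $\varphi$ has different averages on two periodic orbits, then $P''>0$ everywhere.

Constants in $\lesssim$ and $\asymp$ may depend on $\alpha$ and $\lambda$. We write $U(E,\varepsilon)=(E-\varepsilon,E+\varepsilon)$.

## 2. A contracting equation

Let $Y=[-\pi/2,\pi/2]$ and $\kappa=2/\sqrt{\lambda^2+4}<1$. For $\xi,\eta\in Y$ put
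$$R=\sqrt{\lambda^2+4\cos^2\xi},\qquad W=\sqrt{\lambda^2+4\cos^2\xi\cos^2\eta},\qquad g(\xi,\eta)=\arcsin\frac{2\cos\xi\sin\eta}{R}.$$
Then $|g|<\pi/2$ and $R\cos g=W$. Differentiation gives
$$b:=\partial_\eta g=\frac{2\cos\xi\cos\eta}{W},\qquad c:=-\partial_\xi g=\frac{2\lambda^2\sin\xi\sin\eta}{R^2W}.$$
We use three properties of these functions.

- $b$ is a strictly increasing function of $\cos\xi\cos\eta$, and $0\le b\le\kappa$.
- $c$ has the sign of $\xi\eta$, and $|c|$ is a nondecreasing function of $|\xi|$ and of $|\eta|$.
- For $|\xi|<\pi/2$ we have $c=(\lambda^2/R^2)\tan\xi\tan g$. Since $\lambda^2/R^2\le\cos^2g$, this gives $|c|\le\frac12|\tan\xi|$.

Our equation is
$$m\xi-g(\xi,\xi_-)-g(\xi,\xi_+)=\pi k,\qquad m\in\mathbb Z,\quad |k|\le |m|/2-1.\tag{2}$$
The $\xi$-derivative of its left side is $\Delta=m+c(\xi,\xi_-)+c(\xi,\xi_+)$.

**Lemma 1.** *For $\xi_\pm\in Y$, equation (2) has exactly one solution $\xi=F_{m,k}(\xi_-,\xi_+)$ in $Y$. It satisfies $|\xi|<\pi/2$ and $\operatorname{sign}(m)\,\Delta\ge2$.*

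*Proof.* Negating $m,k,\xi_\pm$ if necessary, assume $m\ge2$. The left side equals $\pm m\pi/2$ at $\xi=\pm\pi/2$, so solutions exist and are interior. It suffices to prove $\Delta\ge2$ at every solution, since this forces uniqueness. Negating $\xi,k,\xi_\pm$ if necessary, assume $\xi\ge0$. Write $g_\pm=g(\xi,\xi_\pm)$.

If $m=2$, then $k=0$ and $g_-+g_+=2\xi\ge0$. Hence $\tan g_-+\tan g_+\ge0$, and $\Delta\ge2$.

If $m\ge3$, let $j$ be the number of negative terms among $g_\pm$. Then
$$m(\pi/2-\xi)\ge\pi-g_--g_+\ge j\pi/2 .$$
As $\tan\xi\le(\pi/2-\xi)^{-1}$, we get $\Delta\ge m-\frac j2\tan\xi\ge m-m/\pi>2$. ∎

Thus $F$ is smooth, and $\partial F/\partial\xi_\pm=b(\xi,\xi_\pm)/\Delta$ has modulus at most $\kappa/2$.

A *digit* for $m$ is a number $k\in m/2+\mathbb Z$ with $|k|\le|m|/2-1$. There are $|m|-1$ of them. A *chain* is a sequence of pairs $(m_i,k_i)$, with $k_i$ a digit for $m_i$, indexed by a finite or infinite interval of integers. Just outside each finite end we prescribe a boundary value of $\xi$ in $Y$. The system
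$$\xi_i=F_{m_i,k_i}(\xi_{i-1},\xi_{i+1})\tag{3}$$
is the fixed point equation of a $\kappa$-contraction in the supremum norm. So it has a unique solution. For a finite chain, the solution depends smoothly on $\lambda$ and on the boundary values.

Let $b_i=b(\xi_i,\xi_{i+1})$, and let $\Delta_i$ be the value of $\Delta$ at index $i$. Define $r_i\in[-\kappa,\kappa]$ by
$$r_i=\frac{b_i}{\Delta_i-b_{i-1}r_{i-1}},\tag{4}$$
with $r=0$ just outside a finite left end. As a function of $r_{i-1}$, the right side is a $\kappa^2$-contraction of $[-\kappa,\kappa]$, so this also defines $r_i$ for bi-infinite chains. For a chain indexed by $1,\dots,N$ with $\xi_0$ fixed, differentiating (2) gives $\Delta_i\,d\xi_i=b_{i-1}\,d\xi_{i-1}+b_i\,d\xi_{i+1}$. Hence
$$d\xi_1/d\xi_{N+1}=r_1\cdots r_N.\tag{5}$$

Only finitely many values of $m$ will occur. By compactness, at every index $i$ of every chain,
$$\cos\xi_i\asymp1,\qquad |r_i|\asymp\cos\xi_{i+1}.\tag{6}$$
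Suppose two chains agree at the indices $i-n,\dots,i+n$, where $n\ge1$. At these indices (3) gives $|\xi_j-\tilde\xi_j|\le\pi\kappa^{n-|j-i|}$. Then (4) gives $|r_j-\tilde r_j|\le C\kappa^{n-|j-i|}+\kappa^2|r_{j-1}-\tilde r_{j-1}|$. Iterating and using (6),
$$\big|\log|r_i|-\log|\tilde r_i|\big|\lesssim\kappa^n.\tag{7}$$

## 3. Coding the spectrum

### Equation (2) is the trace recursion

At a real energy $E$, say that a basis $(u,v)$ has *angles* $(\xi,\eta)\in Y^2$ and *signs* $(\sigma,\sigma')\in\{\pm1\}^2$ if
$$\sigma t(u)=2\sin\xi,\qquad\sigma't(v)=2\sin\eta,\qquad\sigma\sigma'\big(t(u-v)-t(u+v)\big)>0 .$$
We identify $(u,v)$ with $(-u,-v)$. A *step* $m$ replaces $(u,v)$ by $(v,mv-u)$.

**Lemma 2.** *Suppose $(u,v)$ has angles $(\xi_-,\xi)$ and signs $(\sigma_-,\sigma)$, and (2) holds with a digit $k$. Put $l=m/2-k$ and $\sigma_+=-(-1)^l\sigma_-\sigma^m$. Then $(v,mv-u)$ has angles $(\xi,\xi_+)$ and signs $(\sigma,\sigma_+)$.*

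*Proof.* Put $y_j=\sigma_-\sigma^jt(u-jv)$, $\ \vartheta=\pi/2-\xi$ and $A=R/\cos\xi$. By (1),
$$y_{j+1}+y_{j-1}=2y_j\cos\vartheta,\qquad y_0=2\sin\xi_-,\qquad y_1-y_{-1}=2W(\xi,\xi_-).$$
The solution is $y_j=A\sin(g_-+j\vartheta)$. Equation (2) says that $g_-+m\vartheta=l\pi-g_+$. So $-(-1)^ly_{m+j}=A\sin(g_+-j\vartheta)$. With $v'=mv-u$, the cases $j=0,\pm1$ give
$$\sigma_+t(v')=A\sin g_+=2\sin\xi_+,\qquad\sigma\sigma_+\big(t(v-v')-t(v+v')\big)=2A\cos g_+\sin\vartheta>0.\qquad∎$$

### Words and bands

Replacing $\mathbf a$ by $\mathbf{aa}$ if necessary, assume that its length is even. Fix $n_0\ge1$ with $a_{n_0+1}a_{n_0+2}\cdots=\mathbf{aaa}\cdots$, and put $e_n=(-1)^{n-n_0}$. At *level* $n$ consider three *types* of basis:
$$\mathrm I:\ (-e_nv_{n-1},\,v_n+v_{n-1}),\qquad\mathrm{II}:\ (e_n(v_n-v_{n-1}),\,v_n),\qquad\mathrm{III}:\ (-e_nv_{n-1},\,v_n).$$
Write $a=a_{n+1}$. The relation $v_{n+1}=av_n+v_{n-1}$ shows that the following *moves* lead from level $n$ to level $n+1$.

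| Move | Steps |
|---|---|
| I → II | $a-1$ steps with $m=-2e_n$ |
| II → I | one step with $m=(a+2)e_n$ |
| II → III or III → I | one step with $m=(a+1)e_n$ |
| III → III (only if $a\ge2$) | one step with $m=ae_n$ |

A *word* $w$ of level $n$ consists of a type I or III at level $0$, then $n$ successive moves, and a digit for each step. Its steps form a chain indexed by $1,\dots,N$. Solve (3) with $\xi_0=\pi/2$ and $\xi_{N+1}=\eta$, and set
$$E_w(\eta)=E_0-2e_0\sin\xi_1,\qquad B_w=E_w(Y).$$
Here $E_0=\lambda$ if the initial type is I, and $E_0=0$ if it is III.

The initial basis $(u,v)$ has $t(u)=2$, $\ t(v)=E-E_0$ and $t(u-v)-t(u+v)=-2e_0\lambda$. So at the energy $E_w(\eta)$ it has angles $(\xi_0,\xi_1)$ and signs $(1,-e_0)$. By Lemma 2, the basis after $i$ steps has angles $(\xi_i,\xi_{i+1})$, with signs determined by those steps and their digits.

If the final type is II or III, then $t(v_n)=\pm2\sin\eta$ at $E_w(\eta)$, with a fixed sign. So $B_w$ is a band of $t(v_n)$. Also, uniqueness in (3) gives $B_{w'}\subset B_w$ whenever $w'$ extends $w$.

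**Lemma 3.** *The words of level $n$ and final type II or III give each band of $t(v_n)$ exactly once.*

*Proof.* Induction with the table shows that the numbers of words of level $n$ satisfy $\#\mathrm{II}+\#\mathrm{III}=q_n$ and $\#\mathrm I-\#\mathrm{III}=q_{n-1}$. So we need only show that the zeros $E_w(0)$ are distinct. They are continuous in $\lambda$, and the zeros of $t(v_n)$ are always real and simple. Hence it suffices to treat $\lambda>4$.

Suppose two words give the same energy, and consider their first difference.

- It is not the initial type, since $[-2,2]$ and $[\lambda-2,\lambda+2]$ are disjoint.
- It is not a move. Otherwise $t(u),t(v),t(u+v)\in[-2,2]$ for some $(u,v)=(v_j,v_{j+1})$, and (1) gives $2\lambda\le|t(u)t(v)-2t(u+v)|\le8$.
- It is not a digit $k_i$. The basis and signs before step $i$ agree, so $\xi_{i-1}$ and $\xi_i$ agree. Since $|g|<\pi/2$, equation (2) gives $|k_i-\tilde k_i|<1$. ∎

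Next, for every interval $J$ and $n\ge1$,
$$\big|\mathcal N(J)-q_n^{-1}\#\{\text{zeros of }t(v_n)\text{ in }J\}\big|\lesssim q_n^{-1}.\tag{8}$$
To see this, write $p/q=p_n/q_n$. A window of length $q$ of the potential has the form $\lambda(\lfloor(j+1)\alpha+\theta\rfloor-\lfloor j\alpha+\theta\rfloor)$, $\ 0\le j<q$. Replacing $\alpha$ by $p/q$ moves the arguments by less than $1/q$, all in one direction. The points $jp/q+\theta$, $1\le j\le q$, are $1/q$-spaced modulo $1$, so at most one floor changes. The resulting block is independent of $\theta$ up to cyclic shift.

Thus on each window $H_\theta$ is a bounded-rank perturbation of a matrix whose eigenvalues are the zeros of $t(v_n)$. Cutting a long interval into such windows and using (B) proves (8).

### The potential

Form a graph with vertices I, II, III whose edges are the ways to continue a word through one period $\mathbf a$, starting at level $n_0$. The moves other than III → III are always available and form cycles of lengths $2$ and $3$. So the two-sided edge shift $\Omega$ is mixing and has entropy $h>0$. Increase $n_0$ by whole periods until all three types occur at level $n_0$.

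Every edge contains at least one step, so each $\omega\in\Omega$ defines a bi-infinite chain. Put
$$\varphi(\omega)=\sum_{\text{steps }i\text{ of }\omega_0}\log|r_i|\ \le\ \log\kappa<0 .$$
By (7), $\varphi$ is Hölder. **We take $P$ to be its pressure function**, as in (E). It depends only on $\mathbf a$ and $\lambda$, and $P(0)=h$. So (vii) will follow from (i)–(iv).

A *code* $x$ is an infinite word. It consists of a *head*, which is one of the finitely many words of level $n_0$, followed by a path $\omega_0\omega_1\cdots$. Extend this path arbitrarily to some $\omega\in\Omega$. For $n\ge1$, let $x|n$ be the prefix ending with $\omega_{n-1}$; we call it a word of *generation* $n$. Put $\ell_n(x)=\exp S_n\varphi(\omega)$. Finally, solve (3) along $x$ with $\xi_0=\pi/2$ and put $E(x)=E_0-2e_0\sin\xi_1$.

**Proposition 4.** *The spectrum is the set of all $E(x)$. Moreover, uniformly in $x$ and $n$:*

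*(a) $U(E(x),C^{-1}\ell_n(x))\subset B_{x|n}\subset U(E(x),C\ell_n(x))$.*

*(b) $\mathcal N$ is the image of a measure $\nu$ on codes with $\nu[x|n]\asymp e^{-hn}$.*

*(c) $\mathcal N(U(E(x),\varepsilon))\asymp e^{-hn}$ whenever $\varepsilon\asymp\ell_n(x)$.*

*Proof.* (a) Let $w=x|n$. By (5), $|E_w'(\eta)|=2\cos\xi_1\,|r_1\cdots r_N|$. By (6), $|r_N|\asymp\cos\eta$, while $\cos\xi_1$ and the factors from the head are $\asymp1$. Compare the other factors with those of $\omega$. By (7), the logarithmic errors decay geometrically away from the two ends, so their sum is bounded. Therefore
$$|E_w'(\eta)|\asymp\ell_n(x)\cos\eta .$$
Also $E(x)=E_w(\eta)$ for $\eta=\xi_{N+1}(x)$, which stays away from $\pm\pi/2$ by (6). Integration gives (a). In particular, $E(x)$ is continuous in $x$.

(b) Give equal mass to the words of generation $M$ and final type II or III, each extended to a code. Let $\nu$ be a weak limit point of these probability measures as $M\to\infty$. The Perron–Frobenius theorem gives $\nu[x|n]\asymp e^{-hn}$. By Lemma 3, (8) and (a), the image of $\nu$ is $\mathcal N$. Taking supports identifies $\Sigma$.

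(c) Let $j$ be the level of $x|n$. Counting words gives $q_{j-1}\asymp q_j\asymp e^{hn}$. The interval $B_{x|n}$ is a band of $t(v_j)$ or, for type I, lies in a band of $t(v_{j-1})$. So (8) gives $\mathcal N(B_{x|n})\lesssim e^{-hn}$, and (b) gives the reverse bound. Now apply (a) with $n$ shifted by a bounded amount, using $\ell_n\asymp\ell_{n+1}\le\kappa\ell_n$. ∎

## 4. Dimensions

By Proposition 4(c), the lower and upper local dimensions of $\mathcal N$ at $E(x)$ are the lower and upper limits of $-hn/S_n\varphi(\omega)$.

**Proof of (i).** By Proposition 4(b), the law of $\omega_0\omega_1\cdots$ under $\nu$ is comparable to its law under $\mu_0$. Birkhoff's theorem gives $S_n\varphi/n\to P'(0)$ for $\nu$-almost every code. This is (i).

**Proof of (ii).** Let $\chi_-$ and $\chi_+$ be the minimum and maximum of $\int\varphi\,d\mu$ over invariant probability measures. By (E), $P(s)/s\to\chi_\pm$ as $s\to\pm\infty$. By convexity, $P'(\pm\infty)=\chi_\pm$.

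Limits of empirical measures are invariant, so $\chi_--o(1)\le S_n\varphi/n\le\chi_++o(1)$ uniformly on $\Omega$. Both extremes are attained by ergodic measures, hence as limits of $S_n\varphi/n$ along some codes. This proves (ii). With $\tau=-P(0)/P'(+\infty)$, it also gives a point $E_*\in\Sigma$ such that
$$\sup_\Sigma\overline d_{\mathcal N}=\underline d_{\mathcal N}(E_*)=\tau,\qquad\inf_{E\in\Sigma}\mathcal N(U(E,\varepsilon))\ge\varepsilon^{\tau+o(1)}\quad(\varepsilon\to0).\tag{9}$$

**Proof of (iii).** Since $P(0)>0$ and $P'\le\log\kappa$, the function $P$ has a unique zero $s>0$. Attaching each head to $\mu_s$ gives a finite measure on codes for which $[x|n]$ has mass $\asymp\ell_n(x)^s$. Let $\mathcal M$ be its image on $\Sigma$. We claim that $\mathcal M(U(E,\varepsilon))\asymp\varepsilon^s$ for $E\in\Sigma$ and small $\varepsilon$.

The lower bound follows from Proposition 4(a). For the upper bound, let $E(x)\in U(E,\varepsilon)$. By (a) there is $n$ with $\ell_n(x)\asymp\varepsilon$ and $E\in B_{x|n}$. By (c), $e^{-hn}\asymp\mathcal N(U(E,2\varepsilon))$, so boundedly many $n$ occur as $x$ varies. By Lemma 3, applied one level earlier for type I, the point $E$ lies in $B_w$ for boundedly many words $w$ of each generation. So boundedly many cylinders, each of mass $\asymp\varepsilon^s$, contain all such $x$. This proves the claim.

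The claim implies that the Hausdorff and box dimensions of $\Sigma$ both equal $s$. The mean value theorem for $P$ on $[0,s]$ gives $s_{\mathbf a}$.

## 5. Strict inequalities and large coupling

We prove (v) and (vi) with $\tau$ in place of $\mathcal T^\pm$. Section 6 shows that they are equal.

**Proof of (v).** It suffices to find two periodic orbits with different averages of $\varphi$. Then (E) gives $P'(-\infty)<P'(0)<P'(s_{\mathbf a})<P'(+\infty)<0$, which is (v).

Use the move II → I at every level with $e_n=1$, and I → II at every level with $e_n=-1$. Then all $m_i$ are positive, and each period contains some $m_i\ge3$. Let $\omega$ be the fixed point of the shift with these moves and the largest digits, $k_i=m_i/2-1$. Let $\tilde\omega$ be a point of period two obtained by negating one positive digit in every second period.

For $m>0$, Lemma 1 shows that $F_{m,k}(\xi_-,\xi_+)$ increases in each of $k,\xi_-,\xi_+$. It is also odd in this triple. Iterating (3) from the zero sequence therefore gives
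$$|\tilde\xi_i|\le\xi_i\quad\text{for all }i.$$
Moreover $\xi_i>0$. Indeed, by (2), $\xi_i=0$ would force $k_i=0$ and $\xi_{i\pm1}=0$, and then all digits would vanish.

The monotonicity of $b$ and $c$ now gives $\tilde b_i\ge b_i>0$ and $2\le\tilde\Delta_i\le\Delta_i$. Iterating (4) from zero gives
$$\tilde r_i\ge r_i>0\quad\text{for all }i.$$
Suppose equality holds for all $i$. Then (4) forces $\tilde b_i=b_i$ and $\tilde\Delta_i=\Delta_i$ for all $i$. The first equality gives $|\tilde\xi_i|=\xi_i$. The second then shows that neighbouring $\tilde\xi_i$ have the same sign. So $\tilde\xi=\pm\xi$ with one global sign, and (2) gives $\tilde k=\pm k$. This contradicts the choice of $\tilde\omega$. Hence $S_2\varphi(\tilde\omega)>S_2\varphi(\omega)$.

**Proof of (vi).** As $\lambda\to\infty$, the functions $g,b,c$ are uniformly $O(1/\lambda)$. So $\xi_i\to\pi k_i/m_i\in(-\pi/2,\pi/2)$ and $\Delta_i\to m_i$, uniformly. By (4), $\lambda|r_i|$ stays between positive constants independent of $\lambda$. Hence
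$$\varphi=-f\log\lambda+O(1),$$
where $f(\omega)\ge1$ is the number of steps in $\omega_0$. The objects $\Omega,f,h,\mu_0$ do not depend on $\lambda$. So the limits for $\gamma,d,\tau$ are
$$\rho_\gamma=\frac h{\max_\mu\int f\,d\mu},\qquad\rho_d=\frac h{\int f\,d\mu_0},\qquad\rho_{\mathcal T}=\frac h{\min_\mu\int f\,d\mu}.$$
Also $P(s/\log\lambda)$ converges to $\max_\mu\big(h(\mu)-s\int f\,d\mu\big)$. This function of $s$ is strictly decreasing and has a unique zero $\rho_D$. Since $P(D)=0$, we get $D\log\lambda\to\rho_D$. The order of the four limits follows from (v).

## 6. Transport

By (9), it remains to prove $\mathcal T^\pm=\tau$. Let $z=E+i\varepsilon$ with $0<\varepsilon\le1$, and put $G(n)=(H_\theta-z)^{-1}(0,n)$.

**Lemma 5.** *Uniformly in $\theta$, $\varepsilon$, $|E|\le\lambda+3$ and $n\ge1$,*
$$|G(\pm n)|\lesssim\varepsilon^{-2}e^{-nL(z)/K},\qquad|G(n)|+|G(n+1)|\gtrsim\varepsilon^4e^{-KnL(z)}.$$

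*Proof.* Note that $L(z)$ is bounded in this range. Write $H_J$ for the restriction of $H_\theta$ to an interval $J$, and $G_J=(H_J-z)^{-1}$. Let $Q_n\ge1$ be the maximum of $|\det(z-H_J)|$ over all phases and all $J$ with $0\le|J|\le n$. Up to sign, the nonzero entries of $A_n$ are such determinants. So $\|A_n\|\le2Q_n$, and (C) gives $2Q_n\ge e^{nL(z)}$.

For $J=[i,j]$ with $0<i\le j<N$, two applications of the resolvent identity give
$$G(N)=G(i-1)\,G_J(i,j)\,G_{[i,\infty)}(j+1,N).$$
The outer factors have modulus at most $1/\varepsilon$. By Cramer's rule, $|G_J(i,j)|=1/|\det(z-H_J)|$. By (D), the block that attains $Q_n$ occurs in $[1,Kn]$ for every phase. The same argument applies to the left of the origin, so
$$|G(\pm N)|\le\varepsilon^{-2}/Q_n\qquad\text{for }N>Kn.\tag{10}$$
This proves the first bound.

Next, $|G(0)|\ge\operatorname{Im}G(0)\gtrsim\varepsilon$, and (C) gives $\int\log|G(N)/G(0)|\,d\theta=-NL(z)$. Averaging the logarithm of (10) over $\theta$, with $N=Kn+1$, yields $Q_n\lesssim\varepsilon^{-3}e^{KnL(z)}$. Finally, $A_n$ maps $(G(1),G(0))$ to $(G(n+1),G(n))$, and $\|A_n^{-1}\|=\|A_n\|\le2Q_n$. This proves the second bound. ∎

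**Lemma 6.** *We have $\min_{E\in\mathbb R}L(E+i\varepsilon)\ge\varepsilon^{\tau+o(1)}$. For fixed $0<s<\min(\tau,2)$, we have $L(E+i\varepsilon)\lesssim\varepsilon^s$ whenever $|E-E_*|\le\varepsilon$.*

*Proof.* By (C) and Fubini's theorem,
$$L(E+i\varepsilon)=L(E)+\int_0^\infty\mathcal N(U(E,y))\,\frac{\varepsilon^2\,dy}{y(y^2+\varepsilon^2)}.\tag{11}$$
The function $\log(y^2+\varepsilon^2)$ is strictly concave in $y$ where $|y|>\varepsilon$. So $L(E+i\varepsilon)$ attains its minimum at some $E$ within $\varepsilon$ of a point $E'\in\Sigma$. There the range $2\varepsilon\le y\le3\varepsilon$ in (11) contributes $\gtrsim\mathcal N(U(E',\varepsilon))$. Now (9) gives the first claim.

At $E_*$ we have $L(E_*)=0$ and $\mathcal N(U(E_*,y))\lesssim y^s$. So (11) gives $L(E_*+i\varepsilon)\lesssim\varepsilon^s$. Since $L$ is positive and harmonic in the upper half-plane, Harnack's inequality gives the second claim. ∎

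**Proof of (iv).** Put $\varepsilon=1/T$. By Plancherel's theorem, the contribution of site $n$ to $X_p(T)$ is
$$|n|^p\,\frac\varepsilon\pi\int_{\mathbb R}|G(n)|^2\,dE .$$

*Upper bound.* Fix $s>\tau$. The sites $|n|\le T^s$ contribute at most $T^{sp}$, since the total probability is $1$. For the other sites, the energies $|E|\le\lambda+3$ contribute $o(1)$ by the first bounds in Lemmas 5 and 6. The remaining energies contribute $O(1)$, because $\|H_\theta\|\le\lambda+2$ and the Neumann series gives $|G(n)|\lesssim|E|^{-1}\big(\frac{\lambda+2}{\lambda+3}\big)^{|n|}$. Hence $\beta^+(p)\le s$ for every $p$, and $\mathcal T^+\le\tau$.

*Lower bound.* Fix $0<s<\min(\tau,2)$. Keep only the sites $n=\lceil T^s\rceil$ and $n+1$, and the energies $|E-E_*|\le\varepsilon$. There $nL(z)\lesssim1$ by Lemma 6, so Lemma 5 gives $X_p(T)\gtrsim T^{sp-10}$. Hence $\beta^-(p)\ge s-10/p$, and $\mathcal T^-\ge\min(\tau,2)$. Since $\mathcal T^-\le1$, this minimum equals $\tau$.

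Thus $\mathcal T^-=\mathcal T^+=\tau$ for every $\theta$, and the Theorem is proved. ∎
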